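\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Exotic Symplectic Tori in Homotopy $E(1)$'s]{Exotically Knotted Symplectic Tori\\ in Homotopy Rational Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(1)_K$ be the result of knot surgery on the rational elliptic surface along a fiber $F$, using a fibred knot $K$ of genus $g\geq 0$. We show that the class $m[F]$ contains infinitely many symplectic tori that are topologically isotopic but smoothly inequivalent if and only if $2g+m\geq 3$. In particular, such tori exist in the primitive class $[F]$ for every nontrivial fibred knot, and they exist in $E(1)$ itself for every $m\geq 3$. In the two remaining cases the symplectic torus is unique up to diffeomorphism.
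\end{abstract}

\maketitle

\section{Introduction}

Knot surgery \cite{fs:knots} along a fiber $F$ of $E(1)\cong\cpk\#9\cpkk$, using a fibred knot $K\subset S^3$, produces a symplectic 4-manifold $E(1)_K$ homeomorphic to $E(1)$. Etg\"u and Park \cite{ep} found infinitely many non-isotopic symplectic tori in the class $[F]$ whenever $K$ is nontrivial. They later showed that the complements of these tori have infinitely many different fundamental groups \cite{ep:pi1}, so that the knotting is already topological. We ask when the knotting can be purely smooth, and answer this for every fibred knot and every multiple of $[F]$.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a fibred knot of genus $g\geq 0$. There is a fiber sum symplectic form $\omega$ on $E(1)_K$ such that the following holds for every $m\geq 1$.
\begin{enumerate}
\item[(a)] If $2g+m\geq 3$, then $m[F]$ is represented by infinitely many $\omega$-symplectic tori which are all topologically isotopic, and no two of which are related by a diffeomorphism of $E(1)_K$. Their complements have fundamental group $\zz/m$. When $m=1$ they are topologically isotopic to $F$.
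\item[(b)] If $2g+m\leq 2$, that is, if $K$ is the unknot and $m\leq 2$, then any two $\omega$-symplectic tori representing $m[F]$ are related by a diffeomorphism.
\end{enumerate}
\end{theorem}

The theorem covers every class that contains a symplectic torus of square zero. Indeed, the canonical class of $E(1)_K$ is dual to $(2g-1)[F]$, so such a torus is orthogonal to $[F]$ by the adjunction formula. Since $b_2^+=1$, its class is then a multiple of $[F]$.

Infinite families of homologous non-isotopic symplectic tori go back to Fintushel and Stern \cite{fs:symplectic}. Multiples of the fiber class were studied further in \cite{ep1}, and primitive classes in elliptic surfaces with $b_2^+>1$ in \cite{ep:k3,vidussi:fiber}. Vidussi \cite{vidussi:E1} treated $[F]$ in $E(1)_K$ when $K$ has a trefoil summand. In some of the earlier families the fundamental group does not distinguish the tori \cite{ep:pi1}, and those with simply connected complements are exotically knotted; see \cite[\S1.2]{hayden}. To our knowledge, exotically knotted symplectic tori were not known in the primitive class of $E(1)_K$ for general $K$, nor was the exact range of pairs $(K,m)$ known. Part (b) is a short consequence of theorems of Sikorav \cite{sikorav} and Shevchishin \cite{shev}. It conflicts with an assertion of \cite{ep:rational}; see Remark~\ref{rem:conflict}.

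The tori of \cite{ep} have the form $S^1\times C$, where $C$ meets each fiber surface of $K$ once, so there is no second strand to braid with. We use a monodromy $-1$ of the elliptic fibration to obtain a second strand, and braid the torus with itself along a Lagrangian annulus, in the sense of Auroux, Donaldson and Katzarkov \cite{adk}. This can be done without changing the fundamental group of the complement.

Section~\ref{sec:model} describes the model of $E(1)_K$ that we use, and Section~\ref{sec:family} constructs the tori. Part (a) is proved in Sections~\ref{sec:sw} and~\ref{sec:top}, and part (b) in Section~\ref{sec:unique}. Section~\ref{sec:general} extends the primitive case to $E(n)_K$. Tori are connected and embedded, a topological isotopy is an ambient isotopy through homeomorphisms, and $S^1=\rr/\zz$.

\section{Kummer-Type 4-Manifolds}\label{sec:model}

Let $R$ be a closed connected oriented surface with nontrivial orientation-preserving involutions $\eta_0,\eta_1$. The maps
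\[
\iota_0(s,t,x)=(-s,-t,\eta_0x),\qquad \iota_1(s,t,x)=(-s,1-t,\eta_1x)
\]
generate an action of the infinite dihedral group $G$ on $S^1\times\rr\times R$. The quotient $Q$ is obtained from $S^1\times[0,\frac12]\times R$ by folding its two ends. It has finitely many singular points, each a cone on $\mathbb{RP}^3$.

\begin{definition}
Let $X(R,\eta_0,\eta_1)$ be the closed 4-manifold obtained from $Q$ by replacing each cone with the disk bundle of Euler number $-2$ over $S^2$. The \emph{leaf} through $x\in R$ is the image of $S^1\times\rr\times\{x\}$ in $Q$. The \emph{part over} a $G$-invariant subsurface $R'\subset R$ is the union of the leaves through $R'$, with its singular points resolved.
\end{definition}

Note that $Q=(S^1\times M_h)/\iota_0$, where $M_h$ is the mapping torus of $h=\eta_1\eta_0$. Suppose that $b_t$, $0\leq t\leq\frac12$, is an isotopy of $R$ which equals the identity near $t=0$ and equals $b$ near $t=\frac12$. Then $(s,t,x)\mapsto(s,t,b_t(x))$ induces a diffeomorphism
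\begin{equation}\label{eq:isotopy}
X(R,\eta_0,\eta_1)\longrightarrow X(R,\eta_0,b\eta_1b^{-1}).
\end{equation}

If both involutions preserve an area form $\Omega$, then $ds\wedge dt+\Omega$ descends to $Q$. Near a singular point this form is K\"ahler for a product complex structure. After a modification in an arbitrarily small neighbourhood of that point, it extends to a K\"ahler form on the minimal resolution. This makes $X(R,\eta_0,\eta_1)$ symplectic.

Let $A$ be an annulus, and let $\eta$ be the involution of $A$ that has two fixed points and exchanges the boundary circles. Capping off $A$ gives a rotation of $S^2$, and the minimal resolution of $(T^2\times S^2)/(-1,\eta)$ is a rational elliptic surface with two fibers of type $I_0^*$. Hence
\begin{equation}\label{eq:half}
\text{the resolution of }(T^2\times A)/(-1,\eta)\text{ is }E(1)\setminus\nu F.
\end{equation}

Now let $\Sigma$ be the fiber surface of $K$. Let $\varphi$ be the monodromy, supported in the complement $\Sigma_0$ of a collar of $c=\partial\Sigma$. Form the closed surface
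\[
S=\Sigma\cup A\cup\eta\Sigma ,
\]
where $\eta$ has been extended so as to exchange two copies of $\Sigma$, and extend $\varphi$ by the identity. By Moser's theorem we may assume that $\eta$ and $\varphi$ preserve an area form $\Omega$. The next lemma is a version of the description of $E(1)_K$ as a genus $2g$ fibration in \cite{fs:families}.

\begin{lemma}\label{lem:model}
The manifold $X=X(S,\eta,\varphi\eta\varphi^{-1})$ is $E(1)_K$, and the leaves through the collar $\Sigma\setminus\Sigma_0$ are copies of $F$.
\end{lemma}

\begin{proof}
The two involutions agree on $A$ and on the two collars, so the part over $A$ is $E(1)\setminus\nu F$ by \eqref{eq:half}. They both exchange $\Sigma$ and $\eta\Sigma$, and their product restricts to $\varphi$ on $\Sigma$. So the part over $\Sigma\cup\eta\Sigma$ is $S^1\times(S^3\setminus\nu K)$. The gluing matches the longitude $c$ with a meridian of $F$, and the product of $S^1$ and a meridian of $K$ with a fiber.
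\end{proof}

Let $\omega$ be the resulting symplectic form on $X$. It is a fiber sum of a K\"ahler form on $E(1)$ and the usual form on the product of $S^1$ with a mapping torus. We arrange that $\omega$ differs from $ds\wedge dt+\Omega$ only at points over $A$ with $t\in[0,\frac18)\cup(\frac38,\frac12]$.

\section{Family of Symplectic Tori with Cyclic Complement Group}\label{sec:family}

Fix $m\geq1$ and a disk $\Delta$ in the interior of the collar $\Sigma\setminus\Sigma_0$. Let $\rho$ be a diffeomorphism supported in $\Delta$ that rotates a smaller concentric disk through $2\pi/m$, the angle decreasing to zero towards $\partial\Delta$. For $m=1$ take $\rho=\mathrm{id}$. Choose disjoint disks $D_i=\rho^{i-1}(D_1)$, $1\leq i\leq m$, in the smaller disk. Let $P$ be the set of centers of the $2m$ disks $D_i,\eta D_i$, and let $S^\circ$ be the complement of their interiors in $S$.

\begin{definition}
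A disk $U\subset S$ is \emph{admissible} if it contains $D_1\cup\eta D_1$ in its interior, misses the other $2m-2$ disks, and meets $c$ in a single properly embedded arc.
\end{definition}

Let $U$ be admissible; a specific choice will be made in Lemma~\ref{lem:choice}. Write $\sigma_\gamma$ for the Dehn twist about a curve $\gamma$. Put $e=\partial U$, with $\sigma_e$ supported in a thin collar of $e$ inside $U$. For $k\geq0$ set
\[
\psi_k=\sigma_e^k\rho\varphi,\qquad \eta_{1,k}=\psi_k\eta\psi_k^{-1}.
\]
Let $G$ act on $S$ through $\eta$ and $\eta_{1,k}$. Its action on the $2m$ disks does not depend on $k$. It is transitive, and the stabilizer of $D_1$ is generated by $(\iota_1\iota_0)^m$, which acts trivially on the disks. So the part of $X(S,\eta,\eta_{1,k})$ over the disks is $T^2\times D_1$.

Choose an isotopy $b_t$ from the identity to $\rho^{-1}\sigma_e^{-k}$ as follows. For $t\in[\frac18,\frac14]$ it runs to $\sigma_e^{-k}$ with support in $U$. For $t\in[\frac14,\frac38]$ it is $\sigma_e^{-k}$ followed by a fixed isotopy to $\rho^{-1}$ with support in $\Delta$. Otherwise it is stationary. Then \eqref{eq:isotopy} identifies $X(S,\eta,\eta_{1,k})$ with $X$, and carries the core of $T^2\times D_1$ to the torus
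\[
T_k=\{(s,t,b_t(q)) : s\in S^1,\ 0\leq t\leq\tfrac12,\ q\in P\}\subset X .
\]
Its exterior $E_k$ is the part of $X(S,\eta,\eta_{1,k})$ over $S^\circ$.

\begin{lemma}\label{lem:symplectic}
The torus $T_k$ is $\omega$-symplectic and $[T_k]=m[F]$.
\end{lemma}

\begin{proof}
Since $P\cap A=\emptyset$, the torus avoids the region where the form was modified. As $b_t(q)$ does not depend on $s$, we get $\omega|_{T_k}=ds\wedge dt\neq0$. The torus $T_0$ lies in the neighbourhood $T^2\times\Delta$ of a copy of $F$ and covers $T^2$ with degree $m$. Finally, $T_k$ and $T_0$ agree outside $S^1\times[\frac18,\frac14]\times U$, which has no second homology.
\end{proof}

\begin{lemma}\label{lem:pi1}
For every $k$ we have $\pi_1(E_k)\cong\zz/m$.
\end{lemma}

\begin{proof}
The resolutions do not affect fundamental groups. Cut $E_k$ along $t=\frac14$. Before resolution, the first half retracts onto $(S^1\times S^\circ)/(-1,\eta)$. The fundamental group of this space is the orbifold group modulo the elements that have fixed points \cite{armstrong}. If $\eta x=x$, then both $(0,x)$ and $(\frac12,x)$ are fixed. Thus the $S^1$ factor is killed, and the group is $\pi_1(S^\circ/\eta)$. Let $\mathcal K$ be the kernel of the surjection $\pi_1(S^\circ)\to\pi_1(S^\circ/\eta)$. The same argument applies to the second half, so van Kampen's theorem gives
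\[
\pi_1(E_k)=\pi_1(S^\circ)/\bigl(\mathcal K\cdot\psi_k(\mathcal K)\bigr).
\]

First let $k=0$, and take a fixed point of $\eta$ as base point. The group $\mathcal K$ contains $x^{-1}\eta(x)$ for every loop $x$ in $(\Sigma\cup A)\cap S^\circ$, and $\psi_0$ fixes $\eta(x)$. Hence $x=\eta(x)=\psi_0(x)$ in $\pi_1(E_0)$. Also $\pi_1(A)\subset\mathcal K$, because $A/\eta$ is a disk. So $\pi_1(E_0)$ is a quotient of $\pi_1(\Sigma_0)*\pi_1(\Delta\cap S^\circ)$ in which $x=\varphi(x)$ on the first factor and $x=\rho(x)$ on the second. The first set of relations presents $\pi_1(S^3)=1$. The second presents the group of the $(m,1)$ torus knot, which is $\zz$. Thus $\pi_1(E_0)$ is cyclic.

For general $k$, move the base point to a point of $c\cap e$, and let $\theta\colon\pi_1(S^\circ)\to\pi_1(E_k)$ be the quotient map. The arc $c\cap U$ separates the two holes of $U\cap S^\circ$. Therefore $\pi_1(S^\circ)$ is generated by $c$ together with the loops that miss the interior of $U$. Those loops are fixed by $\sigma_e$. Moreover $c\in\mathcal K$ and $\sigma_e^k(c)=\psi_k(c)\in\psi_k(\mathcal K)$, so $\theta(\sigma_e^k(c))=1=\theta(c)$. It follows that $\theta\circ\sigma_e^k=\theta$, and hence that $\theta$ kills $\psi_0(\mathcal K)$.

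So $\pi_1(E_k)$ is a quotient of $\pi_1(E_0)$. Being cyclic, it equals $H_1(E_k)$, which is $\zz/m$ because $[T_k]$ has divisibility $m$.
\end{proof}

\section{Smooth Non-Isotopy: Seiberg-Witten Invariants}\label{sec:sw}

As in \cite{fs:tori}, we distinguish the tori by means of the fiber sums
\[
Z_k=X\#_{T_k=F}E(1)=E_k\cup(E(1)\setminus\nu F).
\]
Every orientation-preserving diffeomorphism of $\partial(E(1)\setminus\nu F)$ extends over $E(1)\setminus\nu F$ \cite[Theorem 8.3.11]{gs}. So $Z_k$ depends only on the oriented manifold $E_k$, and not on a framing. It is simply connected, with Euler characteristic $24$ and signature $-16$, so $b_2^+(Z_k)=3$.

For a closed oriented $Z$ with $b_2^+>1$, let $\|SW_Z\|$ be the sum of the absolute values of its Seiberg-Witten invariants over all spin$^c$ structures. This is a finite number and an oriented diffeomorphism invariant. For a Laurent polynomial, $\|\cdot\|$ denotes the sum of the absolute values of the coefficients.

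We bound $\|SW\|$ from below by counting holomorphic tori. The relation between such tori and periodic orbits comes from the work of Ionel and Parker \cite{ip} on $S^1\times M_h$.

\begin{theorem}\label{thm:sw}
Let $Z=X(R,\eta_0,\eta_1)$ have $b_2^+>1$. Let $u\colon H_1(R)\to\zz$ be a surjection with $u\circ\eta_0=u\circ\eta_1=-u$, and let $\widetilde R$ be the associated cover, with deck group generated by $\tau$. Let $\tilde h$ be a lift of $h=\eta_1\eta_0$, acting on $H=H_1(\widetilde R)\otimes_{\zz[\tau^{\pm1}]}\qq(\tau)$. Then $\tr\tilde h\in\zz[\tau^{\pm1}]$ and
\[
\|SW_Z\|\geq\tfrac12\|\tr\tilde h\| .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:isotopy}, we may conjugate $\eta_1$ by any diffeomorphism isotopic to the identity. By Moser's theorem we may thus assume that both involutions preserve an area form $\Omega$. Conjugating by a generic Hamiltonian diffeomorphism, we arrange that
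\begin{equation}\label{eq:generic}
\eta_1(\Fix\eta_0)\cap\Fix\eta_0=\emptyset=\eta_0(\Fix\eta_1)\cap\Fix\eta_1 .
\end{equation}
An involution that fixes one point of a two-point set fixes both. So \eqref{eq:generic} implies that every $G$-orbit in $R$ with at most two points has the form $\{x,\eta_0x\}$, with $\eta_0x=\eta_1x\neq x$. The points of these orbits are exactly the fixed points of $h$. Conjugating $\eta_1$ by a small Hamiltonian diffeomorphism $b$ supported near such an $x$ replaces $h$ by $bh$ near $x$. So we may also assume that all fixed points of $h$ are nondegenerate. Put $\ind(x)=\operatorname{sign}\det(1-dh_x)$.

The leaf through $x$ is compact exactly when the orbit $Gx$ is finite, and then the integral of $ds\wedge dt$ over it is $|Gx|/2$. Hence every compact leaf has area at least $1$. Those of area $1$ are the embedded tori $L_x=L_{\eta_0x}$ with $x\in\Fix h$, and they miss the singular points.

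Choose complex structures $j_t$ on $R$, $t\in\rr$, compatible with the orientation and locally constant near $\frac12\zz$, such that $j_{-t}=\eta_0^*j_t$ and $j_{1-t}=\eta_1^*j_t$. Define $J$ by $J\partial_s=\partial_t$ and $J|_{TR}=j_t$. It descends to $Q$ and is integrable near the singular points. Resolving these holomorphically, we obtain an almost complex structure $J$ on $Z$, compatible with a symplectic form as in Section~\ref{sec:model}.

Let $\alpha\in H_2(Z)$ be the class of one of the tori $L_x$. We claim that every $J$-holomorphic cycle in the class $\alpha$ is a single torus $L_y$ with multiplicity one. The form $\Omega$ defines a class in $H^2(Q;\rr)$ whose pullback to $Z$ vanishes on $\alpha$. On complex lines $\Omega$ is nonnegative, and it vanishes only on those tangent to leaves. So each component of the cycle is one of the $(-2)$-spheres of the resolution, or projects onto a compact leaf. The integral of $ds\wedge dt$ over $\alpha$ is $1$, so there is exactly one leaf, it is some $L_y$, and it has multiplicity one. Finally, $\alpha$ and $[L_y]$ are orthogonal to the disjoint $(-2)$-spheres, so none of those occurs. This proves the claim.

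The normal Cauchy-Riemann operator of $L_y$ is $\partial_s+j_t\partial_t$, acting on functions $\xi\colon S^1\times\rr\to T_yR$ with $\xi(s,t+1)=dh_y\,\xi(s,t)$. Since $j_t\partial_t$ is self-adjoint, elements of the kernel are independent of $s$, and hence are constant vectors fixed by $dh_y$. The operator has index zero, so it is invertible and $L_y$ is regular. Its sign in Taubes' count is the parity of the spectral flow to an invertible complex linear operator. This sign is $\ind(y)$, as for the tori in $S^1\times M_h$ (cf.\ \cite{ip,taubes}). Indeed, deform $dh_y$ in $SL_2(\rr)$ to a nontrivial rotation. If $\det(1-dh_y)>0$, no kernel need appear. Otherwise one needs a single transverse crossing of the wall $\det(1-dh_y)=0$, where the kernel is one-dimensional.

The Gromov invariant $\Gr(\alpha)$ counts unions of disjoint embedded holomorphic curves, with multiplicities, for a generic almost complex structure. Let such structures tend to $J$. By Gromov compactness and the claim, the cycles being counted subconverge to some $L_y$ with multiplicity one. So they are eventually connected and of multiplicity one. They are tori by the adjunction formula, and therefore converge smoothly. By regularity there is exactly one near each $L_y$, with the same sign. Thus
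\begin{equation}\label{eq:gr}
\Gr(\alpha)=\tfrac12\sum_{y\in\Fix h,\ [L_y]=\alpha}\ind(y).
\end{equation}

A lift $\tilde\eta_i$ of $\eta_i$ to $\widetilde R$ conjugates $\tau$ to $\tau^{-1}$. Its square is a deck transformation commuting with it, so $\tilde\eta_i^2=1$. Changing the lift of $h$ multiplies the trace by a power of $\tau$, so we may take $\tilde h=\tilde\eta_1\tilde\eta_0$. For $y\in\Fix h$ with lift $\tilde y$, define $n(y)$ by $\tilde h(\tilde y)=\tau^{n(y)}\tilde y$.

The cover $M_{\tilde h}\to M_h$ is classified by a class $\bar u\in H^1(M_h)$, whose sign we choose so that its value on the orbit of $y$ is $n(y)$. The involution $\iota_0$ lifts to this cover and inverts $\tau$, so it reverses both $\bar u$ and $[ds]$. Hence $[ds]\cup\bar u$ descends to $H^2(Q;\rr)$, and its pullback to $Z$ takes the value $n(y)$ on $L_y$. In particular $[L_y]$ determines $n(y)$.

The equivariant Lefschetz formula (see \cite{jiang}) says that $\sum_y\ind(y)\tau^{n(y)}$ is the alternating sum of the traces of $\tilde h$ on $H_*(\widetilde R)\otimes\qq(\tau)$. Only $H$ is nonzero, so this sum is $-\tr\tilde h$. With \eqref{eq:gr} we obtain $\sum_\alpha|\Gr(\alpha)|\geq\frac12\|\tr\tilde h\|$. By Taubes' theorem \cite{taubes}, $\Gr(\alpha)$ is, up to sign, the Seiberg-Witten invariant of the canonical spin$^c$ structure twisted by the Poincar\'e dual of $\alpha$. The result follows.
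\end{proof}

We now put $Z_k$ in this form. Attach an annulus $A'$ to $S^\circ$ along $\partial D_1\cup\eta(\partial D_1)$, and extend $\eta$ over $A'$ with two fixed points. Let $(\iota_1\iota_0)^m$ act trivially on $A'$. This defines an action on $A'$ of the stabilizer of $D_1\cup\eta D_1$ in $G$. Attach $m-1$ further annuli as the translates of $A'$ under $G$. The result is a closed oriented surface $R\supset S^\circ$ to which $\eta$ and $\eta_{1,k}$ extend, with $\eta_{1,k}=\sigma_e^k\eta_{1,0}\sigma_e^{-k}$. By \eqref{eq:half}, the part over the new annuli is $E(1)\setminus\nu F$. Therefore
\[
Z_k=X(R,\eta,\eta_{1,k}).
\]
From now on $h=\eta_{1,0}\eta$. On $S^\circ$ this map is $\rho\varphi$ over $\Sigma$, the identity on $A$, and $\eta(\rho\varphi)^{-1}\eta$ over $\eta\Sigma$.

Choose an $\eta$-invariant arc in $S^\circ$ from $\partial D_1$ to $\eta(\partial D_1)$ that crosses $c$ once and misses $\Sigma_0\cup\eta\Sigma_0$. A thin neighbourhood $U_0\subset S$ of the union of this arc with $D_1\cup\eta D_1$ is admissible. Close up the arc in $A'$ to an $\eta$-invariant circle. Its class $d_0\in H_1(R)$ satisfies $\eta d_0=-d_0$. Let $z_1=[\partial D_1]$ and $z_i=h^{i-1}z_1=[\partial D_i]$, with indices modulo $m$. With a suitable orientation,
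\begin{equation}\label{eq:dz}
d_0\cdot z_1=1,\qquad d_0\cdot z_i=0\quad(2\leq i\leq m).
\end{equation}

\begin{lemma}\label{lem:u}
The homomorphism $u(x)=\sum_{i=0}^{m-1}(h^id_0)\cdot x$ vanishes on $H_1(\Sigma_0)$ and takes the value $1$ on each $z_i$. It satisfies $u\circ\eta=u\circ\eta_{1,k}=-u$ for all $k$.
\end{lemma}

\begin{proof}
The curves representing $h^id_0$ miss $\Sigma_0$, and $u(z_i)=1$ by \eqref{eq:dz}. Away from $\Sigma_0\cup\eta\Sigma_0$, the map $h^m$ is a power of $\sigma_{\partial\Delta}\sigma_{\eta\partial\Delta}^{-1}$. The curves $\partial\Delta$ and $\eta\partial\Delta$ cobound a subsurface, so this product acts trivially on homology. Hence $h^md_0=d_0$, and $u\circ h=u$. Since $\eta h^id_0=-h^{-i}d_0$, we also have $u\circ\eta=-u$. This settles $k=0$. The curve $e$ separates $R$, so the action of $\eta_{1,k}$ on $H_1(R)$ does not depend on $k$.
\end{proof}

For admissible $U$, the surface $\widehat U=(U\cap S^\circ)\cup A'$ is a one-holed torus with boundary $e$, and it carries $z_1$. Let $d_U$ generate the kernel of $u$ on $H_1(\widehat U)$. The following lemma is the only place where the hypothesis of Theorem~\ref{thm:main}(a) is used.

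\begin{lemma}\label{lem:choice}
If $2g+m\geq3$, then there is an admissible $U$ with $hd_U\cdot d_U\neq0$.
\end{lemma}

\begin{proof}
For $U_0$ we may take $d=d_{U_0}=d_0-u(d_0)z_1$, which also satisfies \eqref{eq:dz}. If $\gamma$ is a simple closed curve in the interior of $\Sigma\cap S^\circ$, then $U_1=\sigma_\gamma^{\pm1}(U_0)$ is admissible. It suffices to find $\gamma$ such that $U_0$ and $U_1$ give different intersection numbers.

Suppose $g\geq1$. There is a primitive $a\in H_1(\Sigma_0)$ with $\varphi a\cdot a\neq0$. Otherwise polarization would give $\varphi^2=1$ on $H_1(\Sigma_0)$. Since $K$ is a knot in $S^3$, we have $\det(\varphi-1)=\pm1$ there. This would force $\varphi=-1$ and then $4^g=\pm1$, which is absurd. Let $\gamma$ be a band sum of $\partial D_1$ and a simple curve representing $a$, with class $z_1\pm a$. For the appropriate sign of the twist, $d_{U_1}=d+a$. Both $d$ and $hd$ are orthogonal to $H_1(\Sigma_0)$, so
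\[
hd_{U_1}\cdot d_{U_1}-hd\cdot d=\varphi a\cdot a\neq0 .
\]

Suppose $m\geq3$. Let $\gamma$ enclose exactly $D_1$ and $D_2$. For the appropriate sign of the twist, $d_{U_1}=d+z_2-z_1$. By \eqref{eq:dz} and $m\geq3$,
\[
hd_{U_1}\cdot d_{U_1}-hd\cdot d=d\cdot(z_1-z_m)+(z_3-z_2)\cdot d=1. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $2g+m\geq3$ and choose $U$ as in Lemma~\ref{lem:choice}. Then $\|SW_{Z_k}\|\to\infty$. Consequently there are infinitely many $T_k$ no two of which are related by a diffeomorphism of $X$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:sw} with the $u$ of Lemma~\ref{lem:u}. On $H$ consider the pairing $\langle x,y\rangle=\sum_j(x\cdot\tau^jy)\tau^j$, and let a bar denote $\tau\mapsto\tau^{-1}$. The lift $\tilde h=\tilde\eta_{1,0}\tilde\eta$ preserves the pairing, and
\[
\langle y,x\rangle=-\overline{\langle x,y\rangle},\qquad
\langle\tilde\eta x,\tilde\eta y\rangle=\overline{\langle x,y\rangle},\qquad
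\tilde h\tilde\eta=\tilde\eta\tilde h^{-1}.
\]
Let $w$ be the class of a lift of $e$, and put $w'=\tilde\eta w$. These identities give
\[
\langle w,w'\rangle=\overline{\langle w',w\rangle}=-\langle w,w'\rangle,\qquad
\langle\tilde hw',w'\rangle=\overline{\langle w,\tilde hw\rangle}=-\langle\tilde hw,w\rangle .
\]
In particular $\langle w,w'\rangle=0$.

The product of the twists about all lifts of $e$ is a lift of $\sigma_e$. It acts on $H$ as $1+\epsilon N_w$, where $N_wx=\langle x,w\rangle w$ and $\epsilon=\pm1$ is fixed by conventions. So $h_k=\eta_{1,k}\eta=\sigma_e^k\,h\,\sigma_{\eta e}^{-k}$ has a lift acting as $(1+\epsilon kN_w)\tilde h(1-\epsilon kN_{w'})$, and
\begin{align*}
\tr\tilde h_k&=\tr\tilde h+\epsilon k\bigl(\langle\tilde hw,w\rangle-\langle\tilde hw',w'\rangle\bigr)-k^2\langle w,w'\rangle\langle\tilde hw',w\rangle\\
&=\tr\tilde h+2\epsilon k\langle\tilde hw,w\rangle .
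\end{align*}

Cut $\widehat U$ along a simple curve representing $d_U$. The resulting pair of pants lifts to $\widetilde R$. Since $u$ maps $H_1(\widehat U)$ onto $\zz$, the lift is bounded by a lift of $e$ and two consecutive lifts of that curve. Thus $w=\pm(1-\tau)\tilde d$ for a lift $\tilde d$ of the curve, and
\[
\langle\tilde hw,w\rangle=(1-\tau)(1-\tau^{-1})\langle\tilde h\tilde d,\tilde d\rangle .
\]
At $\tau=1$ the last factor equals $hd_U\cdot d_U\neq0$. Hence $\|\tr\tilde h_k\|\to\infty$, and so $\|SW_{Z_k}\|\to\infty$.

A diffeomorphism of $X$ preserves orientation, because the signature is nonzero. If it carries $T_k$ to $T_l$, then $Z_k\cong Z_l$. So it is enough to take a subsequence on which $\|SW_{Z_k}\|$ strictly increases.
\end{proof}

\section{Topological Isotopy: Surgery Theory}\label{sec:top}

In a closed simply connected 4-manifold, homologous surfaces of the same genus with simply connected complements are topologically isotopic \cite{boyer,sunukjian}. So for $m=1$ every $T_k$ is topologically isotopic to $T_0=F$, and Theorem~\ref{thm:main}(a) is proved in the primitive case.

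The corresponding theorem of \cite{sunukjian} for finite cyclic groups assumes that $b_2$ exceeds the absolute value of the signature by more than $2$, which fails for $E(1)_K$. We use a finiteness statement instead. Its proof adapts the method of Hambleton and Kreck \cite{hk} for closed manifolds with finite fundamental group.

\begin{proposition}\label{prop:finite}
Every infinite sequence of smooth tori $T_k\subset X=E(1)_K$ with $[T_k]=m[F]$ and $\pi_1(X\setminus T_k)\cong\zz/m$ has an infinite subsequence whose members are all topologically isotopic.
\end{proposition}

\begin{proof}
Whenever a piece of data takes finitely many values, we pass to a subsequence on which it is constant. Identify each $\nu T_k$ with $T^2\times D^2$, respecting orientations, so that the exteriors $E_k$ have a common boundary $Y=T^3$. Use the meridian to identify $\pi_1(E_k)$ with $\pi=\zz/m$. We may assume that the surjection $\pi_1(Y)\to\pi$ is independent of $k$. The universal covers $\widetilde E_k$ then have a common boundary $\widetilde Y$. It is a 3-torus, and $\pi$ acts trivially on its homology.

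\emph{Step 1: the second homotopy group.}
Put $L_k=\pi_2(E_k)=H_2(\widetilde E_k)$ and $N=H_2(\widetilde Y)$. By duality, $\widetilde E_k$ has no homology above degree two, and the sequence of the pair $(\widetilde E_k,\widetilde Y)$ reads
\[
0\to N\to L_k\to L_k^*\to N^*\to0 ,
\]
where the middle map is the intersection form. So $N$ is the radical of the form and $L_k/N$ is a unimodular lattice. Its rank is determined by the Euler characteristic.

There are finitely many unimodular lattices of a given rank. The isometry group of each is arithmetic, and so has finitely many conjugacy classes of finite subgroups \cite[Chapter 4]{pr}. We may therefore identify all $L_k/N$, with their forms and $\pi$-actions, with one lattice $\bar L$. The group $\operatorname{Ext}^1_{\zz[\pi]}(\bar L,N)$ is finite, so we may identify all $L_k$ with one extension $L$ of $\bar L$ by $N$.

Let $p_k\colon L\to H_2(X)$ be induced by $\widetilde E_k\to X$. Its image has finite index in $[F]^\perp$. Its restriction to $N$ is independent of $k$ and has nonzero image in $\zz[F]$. Moreover $p_k(x)\cdot p_k(y)=\sum_{\gamma\in\pi}x\cdot\gamma y$. The lattice $[F]^\perp/\zz[F]$ is definite, so there are only finitely many possibilities for the induced map $\bar L\to[F]^\perp/\zz[F]$, and we take it to be constant.

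The $p_k$ now differ by elements of $\Hom_\pi(\bar L,\zz[F])$. Changing the identification $L_k\cong L$ by an isometry $1+\beta$, with $\beta\in\Hom_\pi(\bar L,N)$, adds $p_k\circ\beta$ to $p_k$. These terms form a subgroup of finite index that does not depend on $k$. So we may assume that $p_k=p$ for all $k$.

\emph{Step 2: the $2$-type.}
The first Postnikov invariant of $E_k$ lies in the finite group $H^3(\pi;L)$. So we may assume that there is one fibration $B\to K(\pi,1)$ with fiber $K(L,2)$, together with maps $\kappa_k\colon E_k\to B$ inducing the identity on $\pi$ and on $L$. We may take the restrictions $\kappa_k|_Y$ to lift a single map $Y\to K(\pi,1)$.

Two such lifts differ by a class in $H^2(Y;L)$, with local coefficients. The pullback of this class to $H^2(\widetilde Y;L)=\Hom(N,L)$ is zero, since both lifts induce the inclusion of $N$. The kernel of the pullback is finite, by transfer. So we may assume that $\kappa_k|_Y=\kappa$ for all $k$.

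\emph{Step 3: the fundamental class.}
Set aside one member $E_*$ of the sequence. Let $x_k\in H_4(B)$ be the image of the fundamental class of $E_k\cup_Y-E_*$. Each $a\in H^1(Y;L)$ determines a self-homotopy of $\kappa$ over $K(\pi,1)$. Inserting it in a collar of $\partial E_k$ changes $x_k$ by the image $\Theta(a)$ of $[Y\times S^1]$, and $\Theta$ is a homomorphism. We claim that $x_k$ lies in the rational span of the image of $\Theta$.

The universal cover $\widetilde B$ is a $K(L,2)$. Evaluation of cup products thus identifies $H_4(\widetilde B;\qq)$ with the symmetric bilinear forms on $V=\Hom(L,\qq)$, and transfer identifies $H_4(B;\qq)$ with the $\pi$-invariant ones. Let $V_0\subset V$ be the annihilator of $N$. Classes in $V_0$ lift to $H^2(\widetilde B,\widetilde Y;\qq)$. On both $\widetilde E_k$ and $\widetilde E_*$, the product of two such classes is given by the form dual to that of $\bar L$. Hence the form $x_k$ vanishes on $V_0\times V_0$.

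On the other hand, the self-homotopy of $\widetilde Y\to\widetilde B$ given by $\alpha\otimes l\in H^1(\widetilde Y)\otimes L$ yields the form
\[
(\xi,\zeta)\longmapsto\pm\bigl(\xi(n)\zeta(l)+\zeta(n)\xi(l)\bigr),
\]
where $n\in N$ is Poincar\'e dual to $\alpha$. These forms span all symmetric forms that vanish on $V_0\times V_0$. Since $H^1(Y;L)\otimes\qq$ is the invariant part of $H^1(\widetilde Y)\otimes L\otimes\qq$, averaging over $\pi$ proves the claim.

So the $x_k$ lie in the torsion subgroup of the finitely generated group $H_4(B)/\operatorname{im}\Theta$. After passing to a subsequence and changing the $\kappa_k$ in collars, all the $x_k$ are equal. Then $E_k\cup_Y-E_l$ represents zero in $H_4(B)$ for all $k$ and $l$.

\emph{Step 4: homotopy equivalences.}
Fix $l$, and regard $E_l$ as a subspace of $B$ by means of a mapping cylinder. The pair $(B,E_l)$ is 3-connected. So the only obstruction to deforming $\kappa_k$ into $E_l$ relative to $Y$ lies in
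\[
H^4(E_k,Y;\pi_4(B,E_l))\cong\pi_4(B,E_l)\otimes_{\zz[\pi]}\zz\cong H_4(B,E_l).
\]
Here we have used Poincar\'e duality and the relative Hurewicz theorem. Under these isomorphisms the obstruction is the image of $[E_k,Y]$, which is zero by Step 3. We obtain a map $f_k\colon E_k\to E_l$ that is the identity on $Y$ and induces the identity on $\pi$ and on $L$. The universal covers have no homology above degree two, so $f_k$ is a homotopy equivalence.

\emph{Step 5: homeomorphisms.}
The group $\operatorname{Wh}(\zz/m)$ is torsion-free and its involution is trivial \cite{oliver}. By duality in dimension four, the Whitehead torsion of $f_k$ is the negative of its conjugate. So $f_k$ is simple.

For finite fundamental groups the topological surgery sequence
\[
L_5^s(\zz[\pi])\to\mathcal S^s(E_l\text{ rel }Y)\to H^4(E_l,Y;\zz)\oplus H^2(E_l,Y;\zz/2)\to L_4^s(\zz[\pi])
\]
is exact, and the $s$-cobordism theorem holds \cite[Chapters 7 and 11]{fq}. The odd-dimensional $L$-groups of a finite group are finite \cite{wall}, and the summand $H^4(E_l,Y;\zz)$ is detected by the signature obstruction. So the structure set is finite, and we may assume that all $f_k$ represent the same element. Then for any $k,k'$ there is a homeomorphism $\Phi\colon E_k\to E_{k'}$, equal to the identity on $Y$, with $f_{k'}\Phi\simeq f_k$ relative to $Y$. In particular $\Phi$ induces the identity on $L$.

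Extend $\Phi$ over $T^2\times D^2$ to an orientation-preserving homeomorphism $(X,T_k)\to(X,T_{k'})$. By Step 1 we have $\Phi_*\circ p=p$, so $\Phi_*$ fixes $[F]^\perp$ pointwise. For any $x\in H_2(X)$, the class $\Phi_*x-x$ is then orthogonal to $[F]^\perp$, and so equals $j[F]$ for some $j$. If $x\cdot[F]\neq0$, comparing the squares of $x$ and $\Phi_*x$ gives $j=0$. Thus $\Phi_*=\mathrm{id}$. An orientation-preserving homeomorphism of a closed simply connected 4-manifold that acts trivially on $H_2$ is isotopic to the identity \cite{quinn,gghkp}. This gives the required isotopy.
\end{proof}

Applying Proposition~\ref{prop:finite} to the tori of Corollary~\ref{cor:smooth}, and using Lemmas~\ref{lem:symplectic} and~\ref{lem:pi1}, we obtain Theorem~\ref{thm:main}(a).

\section{Uniqueness in the Two Remaining Classes}\label{sec:unique}

When $K$ is the unknot we have $E(1)_K=E(1)$. So the next statement contains Theorem~\ref{thm:main}(b).

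\begin{proposition}\label{prop:unique}
Let $m\in\{1,2\}$, and let $T\subset E(1)$ be a torus in the class $m[F]$ that is symplectic for some symplectic form. Then the diffeomorphism type of the pair $(E(1),T)$ depends only on $m$.
\end{proposition}

\begin{proof}
With any symplectic form, $E(1)$ is a nine-fold symplectic blow-up of the standard $\cpk$ \cite{liliu,mcduff}. Let $\ell,\varepsilon_1,\dots,\varepsilon_9$ be the line class and the exceptional classes, so that $c_1=3\ell-\sum\varepsilon_i$. We have $c_1^2=[T]^2=0$, and $c_1\cdot[T]=0$ by adjunction. Since $b_2^+=1$ and $c_1$ is primitive, $[T]=\pm mc_1$.

Choose a compatible $J$ that makes $T$ holomorphic and is generic away from $T$. No nonconstant holomorphic sphere lies in the torus $T$. So every simple $J$-sphere is regular, and has $c_1\geq1$. The class $\varepsilon_i$ has nonzero genus zero Gromov-Witten invariant and $c_1\cdot\varepsilon_i=1$. It is therefore represented by a single simple $J$-sphere. These nine spheres are embedded by adjunction and disjoint by positivity of intersections. Positivity also gives $[T]=mc_1$. After a small isotopy through symplectic surfaces, $T$ meets each sphere orthogonally in $m$ points \cite[Lemma 2.3]{gompf}.

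Blow down the nine spheres. The result is the standard $\cpk$ up to scale \cite{mcduff}, and $T$ becomes an irreducible symplectic surface of genus one and degree $3m$. It is embedded if $m=1$, and it has nine positive nodes if $m=2$. Two irreducible symplectic surfaces in $\cpk$ with only positive nodes, of the same degree and the same genus at most four, are isotopic through such surfaces \cite{shev}; the case of embedded cubics is in \cite{sikorav}. The pair $(E(1),T)$ is recovered by blowing up the nine nodes, or nine points of the cubic, and taking the proper transform. Carrying out these blow-ups along the isotopy gives the diffeomorphism.
\end{proof}

\begin{remark}\label{rem:conflict}
The arXiv version of \cite{ep:rational} asserts that the fiber class of $E(1)$ contains infinitely many symplectic tori that are inequivalent under diffeomorphisms. This is incompatible with the case $m=1$ of Proposition~\ref{prop:unique}. No result of that paper is used here.
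\end{remark}

\section{Generalization to Other Elliptic Surfaces}\label{sec:general}

\begin{proposition}
Let $n\geq1$ and let $K$ be a nontrivial fibred knot. Then $E(n)_K$, with a fiber sum symplectic form, contains infinitely many symplectic tori that are topologically isotopic to $F$, no two of which are related by a diffeomorphism.
\end{proposition}

\begin{proof}
In the definition of $S$, replace $A$ by the double cover of a disk branched at $2n$ points, with $\eta$ its deck transformation. The part over $A$ is now an elliptic fibration over a disk with $2n$ fibers of type $I_0^*$, namely $E(n)\setminus\nu F$. So Lemma~\ref{lem:model} gives $X=E(n)_K$. Take $m=1$, and keep $A'$ an annulus.

Sections~\ref{sec:family} and~\ref{sec:sw} use only that $A$ is connected with two boundary circles, that $\eta$ has a fixed point, and that $A/\eta$ is a disk. The manifold $Z_k$ now has Euler characteristic $12(n+1)$ and signature $-8(n+1)$, so $b_2^+(Z_k)=2n+1>1$. Thus the $T_k$ are symplectic, represent $[F]$, have simply connected complements, and fall into infinitely many diffeomorphism classes. They are topologically isotopic to $T_0=F$ by \cite{boyer,sunukjian}.
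\end{proof}

Our construction needs the monodromy $-1$. We do not know whether the same conclusion holds for knot surgery along an arbitrary square-zero symplectic torus with simply connected complement.

\begin{thebibliography}{99}

\bibitem{armstrong} M.A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem{adk} D. Auroux, S.K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003).

\bibitem{boyer} S. Boyer, \emph{Realization of simply-connected 4-manifolds with a given boundary}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem{ep} T. Etg\"u and B.D. Park, \emph{Homologous non-isotopic symplectic tori in homotopy rational elliptic surfaces}, arXiv:math/0307029.

\bibitem{ep1} T. Etg\"u and B.D. Park, \emph{Non-isotopic symplectic tori in the same homology class}, arXiv:math/0212356.

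\bibitem{ep:k3} T. Etg\"u and B.D. Park, \emph{Homologous non-isotopic symplectic tori in a K3 surface}, Commun. Contemp. Math. \textbf{7} (2005).

\bibitem{ep:rational} T. Etg\"u and B.D. Park, \emph{Symplectic tori in rational elliptic surfaces}, arXiv:math/0308276.

\bibitem{ep:pi1} T. Etg\"u and B.D. Park, \emph{A note on fundamental groups of symplectic torus complements in 4-manifolds}, J. Knot Theory Ramifications \textbf{17} (2008).

\bibitem{fs:knots} R. Fintushel and R.J. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998).

\bibitem{fs:symplectic} R. Fintushel and R.J. Stern, \emph{Symplectic surfaces in a fixed homology class}, J. Differential Geom. \textbf{52} (1999).

\bibitem{fs:families} R. Fintushel and R.J. Stern, \emph{Families of simply connected 4-manifolds with the same Seiberg-Witten invariants}, Topology \textbf{43} (2004).

\bibitem{fs:tori} R. Fintushel and R.J. Stern, \emph{Tori in symplectic 4-manifolds}, arXiv:math/0311332.

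\bibitem{fq} M.H. Freedman and F. Quinn, \emph{Topology of 4-Manifolds}, Princeton Univ. Press, 1990.

\bibitem{gghkp} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{gompf} R.E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).

\bibitem{gs} R.E. Gompf and A.I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Amer. Math. Soc., 1999.

\bibitem{hk} I. Hambleton and M. Kreck, \emph{On the classification of topological 4-manifolds with finite fundamental group}, Math. Ann. \textbf{280} (1988).

\bibitem{hayden} K. Hayden, \emph{Exotically knotted disks and complex curves}, arXiv:2003.13681.

\bibitem{ip} E.-N. Ionel and T.H. Parker, \emph{Gromov invariants and symplectic maps}, Math. Ann. \textbf{314} (1999).

\bibitem{jiang} B. Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. \textbf{172} (1996).

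\bibitem{liliu} T.-J. Li and A. Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{mcduff} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{oliver} R. Oliver, \emph{Whitehead Groups of Finite Groups}, Cambridge Univ. Press, 1988.

\bibitem{pr} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{quinn} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986).

\bibitem{shev} V.V. Shevchishin, \emph{On the local Severi problem}, Int. Math. Res. Not. (2004), no. 5.

\bibitem{sikorav} J.-C. Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, Fields Inst. Commun. \textbf{35} (2003).

\bibitem{sunukjian} N.S. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015); arXiv:1305.6542.

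\bibitem{taubes} C.H. Taubes, \emph{Seiberg Witten and Gromov Invariants for Symplectic 4-Manifolds}, International Press, 2000.

\bibitem{vidussi:fiber} S. Vidussi, \emph{Nonisotopic symplectic tori in the fiber class of elliptic surfaces}, J. Symplectic Geom. \textbf{2} (2004).

\bibitem{vidussi:E1} S. Vidussi, \emph{Symplectic tori in homotopy $E(1)$'s}, arXiv:math/0401284.

\bibitem{wall} C.T.C. Wall, \emph{Classification of Hermitian forms. VI. Group rings}, Ann. of Math. \textbf{103} (1976).

\end{thebibliography}

\end{document}
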